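\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IC}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CW}{\mathcal W}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\hX}{{\widehat X}}
\newcommand{\hF}{{\widehat F}}
\newcommand{\hPhi}{{\widehat\Phi}}

\begin{document}

\title{Fourier-Mukai duality for full moduli stacks of vertical sheaves on genus one Calabi-Yau threefolds}
\author{Claude}
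\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a Weierstrass Calabi-Yau threefold over a del Pezzo surface, Diaconescu identified moduli stacks of semistable one dimensional sheaves with unions of components of moduli stacks of vertical two dimensional sheaves. He conjectured that no other components occur when the fibers have small volume. This paper proves the conjecture with an explicit bound on the polarization, and shows that the bound is sharp. The isomorphism of full moduli stacks is then established for all flat genus one fibrations on Calabi-Yau threefolds, allowing reducible fibers and no section. As a consequence, the BPS invariants of the corresponding two dimensional sheaves are genus zero Gopakumar-Vafa invariants.
\end{abstract}

\tableofcontents

\section{Introduction}

The relative Fourier-Mukai transform of an elliptic fibration \cite{Br1,FMW,BM} exchanges points with stable sheaves on the fibers. It should therefore relate sheaves on curves to sheaves on surfaces swept out by fibers. For elliptic surfaces, Yoshioka \cite[Thm.~3.15]{Yo1} turned this expectation into an isomorphism of proper moduli spaces; see \cite{Yo2} for recent developments. The polarization is required to give the fibers small volume, a condition which goes back to Friedman's work on suitable polarizations \cite{Fr}.

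The threefold problem was studied by Diaconescu \cite{Dia}. For generic Weierstrass models over del Pezzo surfaces he proved that the moduli stack of one dimensional sheaves is mapped onto an open and closed substack of the moduli stack of two dimensional sheaves. He conjectured that the complement is empty for small fiber volume. He proved this for multiples of the $K3$ fiber class when the base is $\mathbb F_0$ or $\mathbb F_1$ and the polarization is irrational \cite[Prop.~1.2]{Dia}. Later, Lo \cite{Lo} compared slope stability with limit stability conditions on complexes, and Zhao \cite{Zh} applied Diaconescu's theorem to sheaves lying over a smooth curve with multiplicity one. The conjecture itself appears to have remained open. The difficulty is that semistable sheaves may have reducible and nonreduced support, where the usual Bogomolov inequality is not available.

\subsection{The main results}\label{mainres}

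All varieties are defined over $\IC$. A Calabi-Yau threefold is smooth and projective, with $K_X\simeq\CO_X$ and $H^1(\CO_X)=0$. Unless otherwise specified, semistable means Gieseker semistable.

Consider first the setting of \cite{Dia}. Let $p:X\to B$ be a Calabi-Yau Weierstrass model over a del Pezzo surface, with section $\sigma$, section divisor $\Theta$ and fiber class $f$. No genericity is assumed. Write $-K_B=\iota\eta$ with $\eta$ primitive and ample. Thus $\iota=3$ for $\IP^2$, $\iota=2$ for $\IP^1\times\IP^1$, and $\iota=1$ otherwise. Let $\hat p:\hX\to B$ be the dual Weierstrass model, which is isomorphic to $X$. Let $\Phi:D^b(\hX)\to D^b(X)$ be the transform defined by the Poincar\'e sheaf, normalized as in \cite[Sect.~3.1]{Dia}.

A one dimensional sheaf on $\hX$ has invariants $\hat\gamma=(C,n,\chi)$ if $\ch_2=\hat\sigma_*C+n\hat f$ and its Euler characteristic is $\chi$. Its transform then has the invariants $\gamma=(C,k,n)$ of a vertical sheaf, that is,
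\be\label{eq:gamma}
\ch=(0,\ p^*C,\ kf,\ -n),\qquad k=\chi+K_B\cdot C/2 .
\ee
Consider the real ample classes
\[
\omega=t\Theta-sp^*K_B,\quad s>t>0,\qquad\quad
\hat\omega=\widehat\Theta-\hat s\,\hat p^*K_B,\quad \hat s>1,
\]
and the stacks $\CM_\omega(X,\gamma)$ and $\CM_{\hat\omega}(\hX,\hat\gamma)$ of semistable sheaves. The image of $\Phi$ in \cite[Thm.~1.1]{Dia} is the substack $\CM^{\sf ad}_\omega(X,\gamma)$ of adiabatically semistable sheaves. These are the sheaves which remain semistable when $t$ is replaced by any $t'\in(0,t]$. Set
\be\label{eq:tau}
\tau(C,n)=\max\left(\{0\}\cup\Big\{ab\Big(\frac{n}{\iota(a+b)}-\frac12\Big)\ \Big|\ a,b\in\IZ_{\geq1},\ a+b\leq\eta\cdot C\Big\}\right).
\ee

\begin{theo}\label{main}
Let $C\neq0$ be effective, let $n\geq0$, and suppose that
\be\label{eq:range}
s/t>1+\tau(C,n).
\ee

$(i)$ For every $k$ one has $\CM_\omega(X,\gamma)=\CM^{\sf ad}_\omega(X,\gamma)$. This stack does not depend on $s,t$ in the range \eqref{eq:range}.

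$(ii)$ If $\chi>0$ and $\hat s>1+n\chi/\iota$, then $\Phi$ induces an isomorphism
\[
\CM_{\hat\omega}(\hX,\hat\gamma)\ \overset{\sim}{\longrightarrow}\ \CM_\omega(X,\gamma).
\]
\end{theo}

In the range \eqref{eq:range}, twisting by $p^*\eta$ identifies the stacks with invariants $k$ and $k+\eta\cdot C$. Hence $(ii)$ describes all of them. Since $ab\leq(a+b)^2/4$, one has $\tau(C,n)\leq n^2/8\iota^2$. For fixed $n$, a single polarization therefore works for all $C$ and $k$.

To state the sharpness of the bound, call a smooth rational curve $\Gamma\subset B$ a line if $\eta\cdot\Gamma=1$. Every del Pezzo surface contains a line, and on $\IP^2$ every effective class is a multiple of one.

\begin{prop}\label{sharp}
Let $C=\rho\Gamma$, where $\Gamma$ is a line and $\rho\geq2$, and let $n>|K_B\cdot C|$. Then
\[
\tau(C,n)=\Big\lfloor\frac{\rho^2}{4}\Big\rfloor\Big(\frac{n}{|K_B\cdot C|}-\frac12\Big).
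\]
There is a value of $k$, with $\chi>0$, for which both conclusions of Theorem \ref{main} fail whenever $s/t$ is smaller than and sufficiently close to $1+\tau(C,n)$.
\end{prop}

Next let $p:X\to B$ be any flat genus one fibration of a Calabi-Yau threefold over a smooth projective surface. A \emph{Mukai dual} $\hat p:\hX\to B$ is a fine three dimensional component, surjecting onto $B$, of the relative moduli space of stable one dimensional sheaves on the fibers, for some polarization $A_0$. By \cite[Thm.~1.2, Prop.~1.3, Sect.~8]{BM}, $\hX$ is a Calabi-Yau threefold, $\hat p$ is flat, and a universal sheaf $\CP$ defines an equivalence $\Phi:D^b(\hX)\to D^b(X)$. Duals always exist: one may prescribe $\ch_2(\CP_y)=r_0f$ and $\chi(\CP_y)=\chi_0$ whenever $r_0\geq1$ and $\chi_0$ is prime to $r_0A_0\cdot f$.

Let $H$ be an ample divisor on $B$. Let $A$ be an ample divisor on $X$ such that
\be\label{eq:adapted}
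\text{$\CP_y$ is $A$-stable for all $y$ outside finitely many fibers of $\hat p$.}
\ee
This holds for $A=A_0$. It holds for every $A$ if $p$ has only finitely many reducible fibers. For a two dimensional sheaf $F$ lying over a curve in $B$, and for $y\in\hX$, set
\[
\lambda(F)=\frac{p^*H\cdot\ch_2(F)}{A\cdot p^*H\cdot\ch_1(F)},\qquad
\lambda_\CP=\frac{\chi(\CP_y)}{A\cdot\ch_2(\CP_y)} .
\]

\begin{theo}\label{general}
Let $v$ be the numerical class of a two dimensional sheaf lying over a curve in $B$, with $\lambda(v)=\lambda_\CP$, and let $\hat v=\Phi^{-1}(v)$. Let $\omega=A+up^*H$ with $u$ sufficiently large.

$(i)$ If $\hat v$ is not the class of a one dimensional sheaf, then $\CM_\omega(X,v)$ is empty.

$(ii)$ Otherwise there are a line bundle $M$ and an ample class $\hat\omega$ on $\hX$ such that $\Phi(-\otimes M^{-1})$ induces an isomorphism
\[
\CM_{\hat\omega}(\hX,\hat v\otimes M)\ \overset{\sim}{\longrightarrow}\ \CM_\omega(X,v).
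\]
\end{theo}

On a Weierstrass model one can take $A\cdot f=1$. Then every rational number is of the form $\lambda_\CP$, so the theorem covers all two dimensional sheaves lying over curves in $B$.

\subsection{Sheaf counting on genus one fibrations}

String dualities predict that the BPS invariants of vertical sheaves are genus zero Gopakumar-Vafa invariants. This was proposed for rational elliptic surfaces in \cite{MNVW} and for elliptic threefolds in \cite{KMW}. Pioline and Schimannek \cite{PS} extended the prediction to genus one fibrations without fibral divisors, by a monodromy argument which assumes the absence of wall-crossing.

Let $DT_\omega(X,v)$ be the generalized Donaldson-Thomas invariant of \cite{JS}. The BPS invariants are defined by $DT_\omega(X,v)=\sum_{j|v}j^{-2}\Omega_\omega(X,v/j)$. Let $n_g(\hX,\beta)$ be the Gopakumar-Vafa invariants defined by Gromov-Witten theory, with curve classes taken modulo torsion.

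\begin{coro}\label{counting}
In the situation of Theorem \ref{general}$(ii)$, let $\beta$ and $\chi$ be the curve class and the Euler characteristic of $\hat v$. For all sufficiently large rational $u$,
\[
DT_\omega(X,v)=\sum_{j|(\beta,\chi)}\frac{1}{j^2}\,n_0(\hX,\beta/j),\qquad\quad
\Omega_\omega(X,v)=n_0(\hX,\beta).
\]
In the situation of Theorem \ref{main}, one has $\Omega_\omega(X,\gamma)=n_0(X,\sigma_*C+nf)$ for all rational $\omega$ satisfying \eqref{eq:range} and all $k\in K_B\cdot C/2+\IZ$.
\end{coro}

The new content of the corollary is the equality with the invariants of one dimensional sheaves. The passage from these to Gromov-Witten theory is due to Toda \cite{To}, given the theorems of Pardon \cite{Pa} and Doan, Ionel and Walpuski \cite{DIW}.

The proofs rest on Bogomolov inequalities for sheaves which are semistable on the general fiber. For fixed $\lambda(F)$ these inequalities are linear in the Chern character. They are therefore preserved by extensions, and nonreduced supports cause no difficulty. Section \ref{verticalsect} proves a weak inequality for all fibrations. Section \ref{FMsect} proves Theorem \ref{general} and Corollary \ref{counting}, following the general plan of \cite{Yo1,Dia}. Section \ref{Wsect} proves a sharp inequality for Weierstrass models, then Theorem \ref{main} and Proposition \ref{sharp}.

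Two questions are not settled here. The first is the exact threshold for the classes not covered by Proposition \ref{sharp}. The second is the extension of Theorem \ref{general} to nonflat fibrations and to slopes for which no fine dual exists.

\section{Vertical sheaves and generic stability}\label{verticalsect}

In this section $p:X\to B$ is any flat genus one fibration of a Calabi-Yau threefold, and $A,H$ are arbitrary ample divisors on $X,B$. Divisors on $B$ and their pullbacks are denoted by the same letter.

\subsection{Numerical invariants}

Let $\CC(X)$ be the abelian category of coherent sheaves whose support does not dominate $B$. Membership is the numerical condition $\ch_0=H^2\cdot\ch_1=0$. A \emph{fiber sheaf} is a sheaf supported on finitely many fibers. On $\CC(X)$ consider the additive functions
\[
\alpha=A^2\cdot\ch_1/2,\qquad \rho=A\cdot H\cdot\ch_1,\qquad e=A\cdot\ch_2,\qquad d=H\cdot\ch_2 .
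\]
The Riemann-Roch theorem reads
\be\label{eq:RR}
\chi(F(xA+yH))=\alpha(F)x^2+\rho(F)xy+e(F)x+d(F)y+\chi(F).
\ee
If $\dim F=2$, then $\alpha(F)>0$, and $\rho(F)>0$ by flatness. In this case $\lambda(F)=d(F)/\rho(F)$ is called the \emph{fiber slope}. If $\dim F\leq1$, then $\alpha(F)=\rho(F)=0$ and $d(F)\geq0$, with equality exactly for fiber sheaves. For $\lambda\in\IQ$ put
\[
d_\lambda=d-\lambda\rho,\qquad \chi_\lambda=\chi-\lambda e+\lambda^2\alpha .
\]
The following variant of \cite[Def.~2.5]{Dia} will be used.

\begin{defi}
A sheaf $E\in\CC(X)$ of pure dimension two is generically semistable if $\lambda(F)\leq\lambda(E)$ for all nonzero $F\subset E$. It is generically stable if the inequality is strict for all nonzero proper saturated $F$.
\end{defi}

By \eqref{eq:RR} and the Leray spectral sequence, $d(F)=H\cdot(c_1(p_*F)-c_1(R^1p_*F))$. For $F\subset E$ this is an integer bounded above by $H\cdot c_1(p_*E)$. The usual argument then gives every pure $E$ a \emph{generic Harder-Narasimhan filtration}, whose factors are generically semistable with strictly decreasing fiber slopes. Likewise, a generically semistable sheaf has a filtration with generically stable factors of the same fiber slope.

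Let $\omega=A+uH$ be ample and set $W=\alpha+u\rho$. The Hilbert polynomial and the slope are
\[
P_\omega=Wx^2+(e+ud)x+\chi,\qquad \mu_\omega=(e+ud)/W .
\]
Given the class $v$ of a two dimensional sheaf in $\CC(X)$, define
\be\label{eq:theta}
\theta(F)=P_\omega(F)-\frac{W(F)}{W(v)}\,P_\omega(v).
\ee
This is a polynomial of degree at most one in $x$, and such polynomials are ordered by their values for $x\gg0$. The function $\theta$ is additive, and it is positive on nonzero sheaves of dimension at most one. A sheaf of class $v$ is $\omega$-semistable if and only if $\theta(F)\leq0$ for all its subsheaves $F$.

Finally, summation by parts gives the following. If $l_1\geq\dots\geq l_m$, and $x_1+\dots+x_j\leq0$ for all $j$ with equality for $j=m$, then
\be\label{eq:abel}
\textstyle\sum_i l_ix_i\leq0 .
\ee

\subsection{Semistability implies generic semistability}

The proof of the next lemma uses a vector bundle whose product with $F$ has no cohomology on a general fiber, in the spirit of Faltings \cite{Fa}. It is supplied by a theorem of \'Alvarez-C\'onsul and King \cite[Sect.~7.1]{ACK}. Suppose $A$ is very ample and fix a polynomial $P$. Then there are integers $m>l>0$ such that every $A$-semistable sheaf $G$ with Hilbert polynomial $P$ is $l$-regular and admits a morphism
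\be\label{eq:ACK}
\delta:\CO_X(-mA)^{\oplus u_1}\to\CO_X(-lA)^{\oplus u_0},\qquad u_0,u_1>0,
\ee
for which ${\rm Hom}(\delta,G)$ is bijective.

\begin{lemm}\label{weakbog}
For every $N$ there is a constant $c>0$ such that
\[
\chi_{\lambda(F)}(F)\leq c\,\alpha(F)
\]
for all generically semistable sheaves $F$ with $\rho(F)\leq N$.
\end{lemm}

{\it Proof.} Replacing $A$ by a multiple only changes $N$ and $c$, so assume that $A$ is very ample. Let $\lambda=\lambda(F)$. Twisting by $A$ raises $\lambda$ by one and preserves both sides, so assume $0\leq\lambda<1$. Both sides are additive for fixed $\lambda$, so assume also that $F$ is generically stable.

Let $\Gamma$ be an irreducible component of the curve $p({\rm Supp}\,F)$. The map $F(-\Gamma)\to F$ is not injective, because a local equation of $\Gamma$ acts nilpotently at the generic points of ${\rm Supp}\,F$ over $\Gamma$. Its source and target are generically stable with the same fiber slope, so it is zero. Thus $F$ is a sheaf on the scheme $p^{-1}(\Gamma)$.

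By \eqref{eq:RR}, a subsheaf $F'\subset F$ has Hilbert polynomial $(\rho(F')x+d(F'))/(H\cdot\Gamma)$ on the generic fiber over $\Gamma$. Every subsheaf on that fiber extends to a subsheaf of $F$. Hence $F$ is semistable on the generic fiber. By \cite[Prop.~2.3.1]{HL}, there is a closed point $b\in\Gamma$, near which $F$ is flat over $\Gamma$, such that $F_b$ is $A$-semistable. The Hilbert polynomial of $F_b$ is proportional to $x+\lambda$ and belongs to a finite set depending only on $N$.

Choose $\delta$ as in \eqref{eq:ACK} for $G=F_b$. Then $u_0(l+\lambda)=u_1(m+\lambda)$, so $u_0>u_1$. Passing to $\delta^{\oplus3}$, assume $u_0-u_1\geq3$. A general morphism \eqref{eq:ACK} drops rank in codimension $u_0-u_1+1\geq4$, hence nowhere. Since bijectivity of ${\rm Hom}(\delta,F_b)$ is an open condition, $\delta$ may be taken general. Dualizing gives an exact sequence of vector bundles
\[
0\to V\to\CO_X(lA)^{\oplus u_0}\to\CO_X(mA)^{\oplus u_1}\to0
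\]
with $H^*(F_b\otimes V)=0$. By base change, the sheaves $R^ip_*(F\otimes V)$ have finite support. As $F\otimes V$ contains no nonzero fiber sheaf, $p_*(F\otimes V)=0$. Therefore $\chi(F\otimes V)\leq0$, that is,
\[
\frac{\chi(F(lA))}{l+\lambda}\leq\frac{\chi(F(mA))}{m+\lambda}.
\]
Substituting $\chi(F(jA))=\alpha(j+\lambda)^2+(e-2\lambda\alpha)(j+\lambda)+\chi_\lambda$, one finds $\chi_\lambda(F)\leq(l+\lambda)(m+\lambda)\,\alpha(F)$. Only finitely many pairs $(l,m)$ are needed. \hfill$\Box$

\begin{prop}\label{restriction}
Let $v$ be the class of a two dimensional sheaf in $\CC(X)$. For $u$ sufficiently large, every $\omega$-slope semistable sheaf of class $v$ is generically semistable.
\end{prop}

{\it Proof.} Let $E$ be such a sheaf, with fiber slope $\lambda$ and slope $\mu$. A subscript $i$ will refer to the $i$-th factor of its generic Harder-Narasimhan filtration. By slope semistability, \eqref{eq:abel} applies to
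\[
l_i=\lambda_i-\lambda,\qquad x_i=e_i+u\rho_i\lambda_i-\mu(\alpha_i+u\rho_i).
\]
Using $\sum\rho_il_i=0$ and then Lemma \ref{weakbog} with $N=\rho(v)$, one obtains
\begin{align*}
u\sum_i\rho_i(\lambda_i-\lambda)^2
&\leq\lambda(e-\mu\alpha)+\sum_i(\mu\lambda_i\alpha_i-\lambda_ie_i)\\
&\leq\lambda(e-\mu\alpha)-\chi+\sum_i\alpha_i(c+\mu\lambda_i-\lambda_i^2)\\
&\leq\lambda(e-\mu\alpha)-\chi+\alpha(c+\mu^2/4).
\end{align*}
The slope $\mu=\mu_\omega(v)$ is bounded for $u\geq0$. Hence the last expression is bounded independently of $E$ and $u$. If some $\lambda_i\neq\lambda$, then $|\lambda_i-\lambda|\geq1/(\rho\rho_i)$, so the left hand side is at least $u/\rho^3$. This is impossible for large $u$. \hfill$\Box$

\section{Fourier-Mukai transform and stability}\label{FMsect}

Fix a Mukai dual $\hX$ and assume \eqref{eq:adapted}. Throughout this section $\lambda=\lambda_\CP$, the classes $v,\hat v$ are as in Theorem \ref{general}, and $\omega=A+uH$ is ample. The parameter $u$ is assumed large only where this is stated.

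\subsection{Basic properties of the transform}

By \cite[Lemma 8.4]{BM} there is a transform $\hPhi:D^b(X)\to D^b(\hX)$ with $\hPhi\circ\Phi\simeq[-1]$ and $\Phi\circ\hPhi\simeq[-1]$. The kernels of $\Phi$ and $\hPhi$ are sheaves on $\hX\times_BX$, flat over both factors. The two functors commute with twists by line bundles from $B$, and preserve the image of the support in $B$. They take sheaves to complexes with cohomology in degrees $0$ and $1$.

A sheaf is $WIT_i$ if its transform is concentrated in degree $i$. This refers to $\Phi$ for sheaves on $\hX$, and to $\hPhi$ for sheaves on $X$. The following facts will be used.
\begin{itemize}
\item[(F1)] Subsheaves of $WIT_1$ sheaves are $WIT_1$. The transform of a $WIT_i$ sheaf is $WIT_{1-i}$.
\item[(F2)] Every sheaf $E$ on $X$ fits in an exact sequence
\[
0\to\Phi^1(\hPhi^0(E))\to E\to\Phi^0(\hPhi^1(E))\to0
\]
whose first term is $WIT_0$ and whose last term is $WIT_1$. The same holds on $\hX$ \cite[Lemma 9.2]{BM}.
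\item[(F3)] If $\dim G\leq1$, then $\Phi^1(G)$ is a fiber sheaf. Indeed, ${\rm Supp}\,G$ is finite over $B$ away from finitely many points.
\item[(F4)] The condition $WIT_i$ is open in flat families. The relative transform takes flat families of $WIT_i$ sheaves to flat families, compatibly with base change \cite[Ch.~1]{BBH}, \cite[Sect.~3.2]{BM}.
\end{itemize}

\begin{lemm}\label{positivity}
For $K\in\CC(\hX)$ one has $d_\lambda(\Phi(K))\leq0$, with equality if and only if $\dim K\leq1$.
\end{lemm}

{\it Proof.} First let $G$ be a fiber sheaf on $\hX$ whose support avoids the exceptional fibers in \eqref{eq:adapted}. It will be shown that $\chi_\lambda(\Phi(G))\leq0$, with equality if and only if $G$ has finite length.

Since $\chi_\lambda(\CP_y)=0$, this number vanishes if $G$ has finite length. For the same reason it does not change when $G$ is twisted by a line bundle. By Serre vanishing one may therefore assume that $G$ is $WIT_0$, so that $F=\Phi(G)$ is a $WIT_1$ sheaf. For any nonzero $F'\subset F$, the sheaf $\hPhi^1(F')$ is nonzero and maps onto some $\CO_y$. Applying $\Phi$ gives a nonzero morphism $F'\to\CP_y$. Its kernel has a smaller value of $e$. By iteration, $F$ has a finite filtration whose factors are nonzero subsheaves $I_j\subset\CP_{y_j}$. Stability gives $\chi_\lambda(I_j)\leq0$, with equality only if $I_j=\CP_{y_j}$. Thus $\chi_\lambda(F)\leq0$, and in case of equality $G$ is an iterated extension of the $\CO_{y_j}$.

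Now choose a general curve $Z\in|mH|$, $m\gg0$. Then $\hat p^{-1}(Z)$ avoids the exceptional fibers and contains no associated point of $K$. There is an exact sequence
\[
0\to K(-Z)\to K\to G\to0
\]
with $G$ as above, and $G$ has finite length exactly when $\dim K\leq1$. By \eqref{eq:RR}, $\chi_\lambda(\Phi(G))=m\,d_\lambda(\Phi(K))$. \hfill$\Box$

\begin{lemm}\label{WIT}
Let $F\in\CC(X)$.

$(i)$ If $F$ is $WIT_1$, then $d_\lambda(F)\leq0$, with equality if and only if $\dim\hPhi^1(F)\leq1$.

$(ii)$ If $F$ is $WIT_0$, then $d_\lambda(F)\geq0$, with equality only if $F$ is a fiber sheaf.

$(iii)$ If $F$ has pure dimension two and $d_\lambda\leq0$ on all its subsheaves, then $F$ is $WIT_1$.
\end{lemm}

{\it Proof.} For $(i)$ and $(ii)$, apply Lemma \ref{positivity} to the transform of $F$. The equality case of $(ii)$ follows from (F3). In $(iii)$, the $WIT_0$ subsheaf given by (F2) is a fiber sheaf by $(ii)$, hence zero. \hfill$\Box$

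\subsection{From two dimensional to one dimensional sheaves}

\begin{defi}
$(i)$ A sheaf $E$ of class $v$ is weakly $\omega$-semistable if it is generically semistable and $\theta(F)\leq0$ for all $F\subset E$ with $d_\lambda(F)=0$.

$(ii)$ A one dimensional sheaf $\hF$ of class $\hat v$ is $\theta$-semistable if $\theta(\Phi(G))\leq0$ for all $G\subset\hF$.
\end{defi}

\begin{lemm}\label{forward}
A weakly $\omega$-semistable sheaf $E$ is $WIT_1$, and $\hF=\hPhi^1(E)$ is one dimensional and $\theta$-semistable.
\end{lemm}

{\it Proof.} By Lemma \ref{WIT}, $E$ is $WIT_1$ and $\dim\hF\leq1$. As $E$ is not a fiber sheaf, $\dim\hF=1$. Let $G\subset\hF$. Then $\Phi^0(G)\subset E$, and $\Phi^1(G)$ is a fiber sheaf. Lemma \ref{positivity} gives $d_\lambda(\Phi^0(G))=d_\lambda(\Phi(G))=0$. Therefore
\[
\theta(\Phi(G))=\theta(\Phi^0(G))-\theta(\Phi^1(G))\leq0 .
\]
\hfill$\Box$

\subsection{From one dimensional to two dimensional sheaves}

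\begin{lemm}\label{backward}
A $\theta$-semistable sheaf $\hF$ is $WIT_0$, and $E=\Phi(\hF)$ is weakly $\omega$-semistable.
\end{lemm}

{\it Proof.} Let $G$ be the $WIT_1$ quotient of $\hF$ given by (F2). Since $\theta(v)=0$, one has $0\leq\theta(\Phi(G))=-\theta(\Phi^1(G))$. As $\Phi^1(G)$ is a fiber sheaf, it vanishes. Hence $G=0$, and $E$ is a $WIT_1$ sheaf. By (F1) and Lemma \ref{WIT}$(i)$, all subsheaves of $E$ have $d_\lambda\leq0$.

In particular, the maximal subsheaf $T\subset E$ of dimension at most one is a fiber sheaf. So is $\hPhi^0(E/T)$, which embeds in $\hPhi^1(T)$. Since $E/T$ is pure, (F2) shows that it is $WIT_1$. Then $\hPhi^1(T)\subset\hF$, so $\theta(T)\leq0$ and $T=0$. Thus $E$ is pure, and hence generically semistable.

Let $F\subset E$ satisfy $d_\lambda(F)=0$. Saturating $F$ preserves this equation and does not decrease $\theta(F)$. So assume that $F$ is saturated and proper. Then $E/F$ is generically semistable of fiber slope $\lambda$, hence $WIT_1$ by Lemma \ref{WIT}$(iii)$. It follows that $\hPhi^1(F)\subset\hF$, and $\theta(F)\leq0$. \hfill$\Box$

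\medskip
When $\hat v$ is the class of a one dimensional sheaf, let $\Sigma$ be the set of numerical classes $\ch_2(G)$, where $G$ runs over the subsheaves of all sheaves of class $\hat v$. This set is finite, since it consists of effective classes of bounded degree. Put $R=e(\CP_y)>0$.

\begin{lemm}\label{upgrade}
For $u$ sufficiently large, every weakly $\omega$-semistable sheaf of class $v$ is $\omega$-semistable.
\end{lemm}

{\it Proof.} Set $e'=e-\lambda\alpha$. Since $d_\lambda(v)=0$, the coefficient of $x$ in $\theta(F)$ is
\be\label{eq:leading}
e'(F)+u\,d_\lambda(F)-e'(v)\,W(F)/W(v).
\ee
Let $E$ be weakly semistable for some $u\geq0$, and let $G\subset\hF=\hPhi^1(E)$. Applying (F3) to $G$ and $\hF/G$ gives $0\leq W(\Phi(G))\leq W(v)$. Lemmas \ref{positivity} and \ref{forward} then give $e'(\Phi(G))\leq|e'(v)|$. The number $e'(\Phi(G))-R\chi(G)$ depends only on $\ch_2(G)\in\Sigma$. Hence $\chi(G)$ is bounded above independently of $E$, $G$ and $u$. Moreover $\hF$ is pure, because $\theta(\CP_y)>0$. By \cite[Thm.~3.3.7]{HL}, the sheaves $\hF$ which occur for all $u\geq0$ form a bounded family. By (F4), so do the sheaves $E$.

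The $A$-slopes $e(F)/\alpha(F)$ of the nonzero subsheaves $F\subset E$ are therefore uniformly bounded above. Since $0<\alpha(F)\leq\alpha(v)$, the same holds for $e'(F)$. If $d_\lambda(F)\neq0$, then $d_\lambda(F)\leq-1/\rho(v)$. In that case \eqref{eq:leading} is negative once $u$ exceeds a constant independent of $E$ and $F$. \hfill$\Box$

\begin{lemm}\label{untwist}
Suppose that $\hat v$ is the class of a one dimensional sheaf. There are a line bundle $M$ and an ample class $\hat\omega$, rational if $u$ is, such that $\theta(\Phi(G))$ and
\[
\chi(G\otimes M)-\hat\omega\cdot\ch_2(G)
\]
have the same sign for every subsheaf $G$ of every sheaf $\hF$ of class $\hat v$. In particular, $\hF$ is $\theta$-semistable if and only if $\hF\otimes M$ is $\hat\omega$-semistable.
\end{lemm}

{\it Proof.} The function $\theta(\Phi(G))$ is linear in $(\ch_2(G),\chi(G))$, and $\theta(\CP_y)=R(x+\lambda)$. Hence there are real divisor classes $D_1,D_2$ on $\hX$, rational if $u$ is, such that
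\[
\theta(\Phi(G))/R=(x+\lambda)\big(\chi(G)-D_1\cdot\ch_2(G)\big)-D_2\cdot\ch_2(G).
\]
Since $\Sigma$ is finite and $\chi(G)\in\IZ$, the nonzero values of $\chi(G)-D_1\cdot\ch_2(G)$ are bounded away from zero, while $D_2\cdot\ch_2(G)$ is bounded. For small rational $\epsilon>0$, the sign of $\theta(\Phi(G))$ is therefore that of $\chi(G)-(D_1+\epsilon D_2)\cdot\ch_2(G)$. Choose $M$ so that $\hat\omega=D_1+\epsilon D_2+c_1(M)$ is ample. Taking $G=\hF$ shows that $\hF\otimes M$ has $\hat\omega$-slope one, which gives the last assertion. \hfill$\Box$

\subsection{Proof of Theorem \ref{general}}

By Proposition \ref{restriction} and Lemma \ref{upgrade}, the following holds for large $u$:
\be\label{eq:key}
\text{a sheaf of class $v$ is $\omega$-semistable $\iff$ it is weakly $\omega$-semistable.}
\ee
Statement $(i)$ now follows from Lemma \ref{forward}. In case $(ii)$, Lemmas \ref{forward}, \ref{backward} and \ref{untwist} show that $\Phi(-\otimes M^{-1})$ and $\hPhi^1(-)\otimes M$ exchange the semistable sheaves on the two sides. By (F4), the relative transforms exchange flat families of such sheaves and commute with base change. They are mutually inverse, so they define an isomorphism of stacks. \hfill$\Box$

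\subsection{Proof of Corollary \ref{counting}}

Assume that $u$ is rational and that \eqref{eq:key} holds. Consider a filtration of a semistable sheaf $E$ of class $v$ whose factors have the same reduced Hilbert polynomial as $E$. The associated graded sheaf is again semistable of class $v$, so every factor is $WIT_1$. In the same way, the factors of such a filtration on $\hX$ are $WIT_0$ after twisting by $M^{-1}$. By Lemma \ref{untwist} and (F4), the isomorphism of moduli stacks lifts to the stacks of such filtrations of any given length.

The invariants of \cite[Sect.~5.3]{JS} are determined by these stacks, their maps to the moduli stack, and the Behrend function of the latter. Let $N_{m,\beta}$ be the invariant counting one dimensional sheaves on $\hX$ of class $\beta$ and Euler characteristic $m$. Then
\be\label{eq:DTN}
DT_\omega(X,v)=N_{\chi+M\cdot\beta,\,\beta}.
\ee
The numbers $N_{m,\beta}$ are independent of the polarization and periodic in $m$ \cite[Thm.~6.16]{JS}. Toda's argument \cite[Sect.~6]{To} evaluates them as follows.

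Let $PT_\beta(y)$ be the coefficient of class $\beta$ in the logarithm of the stable pair series of $\hX$, written in the variable $y=-q$. By \cite{Br2,To}, it differs from $-\sum_{m>0}mN_{m,\beta}\,y^m$ by a Laurent polynomial. On the other hand, stable pair and Gromov-Witten series agree for every Calabi-Yau threefold \cite{Pa}, and only finitely many $n_g(\hX,\beta)$ are nonzero for each $\beta$ \cite{DIW}. Hence
\[
PT_\beta(y)=\sum_{j|\beta}\sum_{g\geq0}\frac{n_g(\hX,\beta/j)}{j}\,(2-y^j-y^{-j})^{g-1}.
\]
The terms with $g\geq1$ form a Laurent polynomial, and $(2-y^j-y^{-j})^{-1}=-\sum_{l>0}l\,y^{jl}$. Comparing coefficients gives
\[
N_{m,\beta}=\sum_{j|(\beta,m)}j^{-2}\,n_0(\hX,\beta/j)
\]
for $m\gg0$, and then for all $m$ by periodicity. Any divisor of $\beta$ divides $M\cdot\beta$, so \eqref{eq:DTN} gives the formula for $DT_\omega(X,v)$. Applying it to the finitely many classes $v/j$ gives the formula for $\Omega_\omega(X,v)$.

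For Weierstrass models, \eqref{eq:key} is proved in Section \ref{mainproof} throughout the range \eqref{eq:range}. Since $\tau(C/j,n/j)\leq\tau(C,n)$, the last assertion follows in the same way. \hfill$\Box$

\section{Vertical sheaves on Weierstrass models}\label{Wsect}

This section returns to the setting of Theorem \ref{main}, with $\hX$ identified with $X$. The class $\Theta+\iota\eta$ is trivial on $\Theta$ and nonnegative on all other curves, so it is nef. The previous sections apply with $H=\eta$, $A=\Theta+(\iota+1)\eta$ and $\lambda_\CP=0$. The group $H_2(X,\IQ)$ is spanned by $\sigma_*H_2(B,\IQ)$ and $f$ \cite[Lemma 2.1]{Dia}. This does not require genericity, as the smooth Calabi-Yau Weierstrass models over $B$ form a connected family.

\subsection{A sharp Bogomolov inequality}

Every $F\in\CC(X)$ has $\ch_1(F)=p^*C_F$ for some $C_F$, and $\rho(F)=\eta\cdot C_F$. Set $\Theta'=\Theta+\iota\eta/2$. The relation $\Theta^2=-\iota\eta\,\Theta$ gives $(\Theta')^2\cdot p^*C_F=0$. Extend the invariants in \eqref{eq:gamma} to $\CC(X)$ by
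\[
k=\Theta'\cdot\ch_2,\qquad n=-\ch_3,\qquad\text{and put}\quad w=\iota\rho/2-n .
\]
Since $c_2(X)\cdot p^*C_F=-12K_B\cdot C_F$, one has $\chi=\iota\rho-n$. Multiplication of the Chern character by $e^{\Theta'}$ and by $e^{y\eta}$ sends $(\rho,d,k,w)$ respectively to
\be\label{eq:twists}
(\rho,\ d+\rho,\ k,\ w+k)\qquad\text{and}\qquad(\rho,\ d,\ k+y\rho,\ w+yd).
\ee
According to \cite[(6.26)]{BBH}, if $\ch(K)=(0,p^*C,\sigma_*\xi+mf,l)$, then
\[
\ch(\Phi(K))=\big(0,\ p^*\xi,\ -\sigma_*C+(l+K_B\cdot\xi/2)f,\ -m-K_B\cdot C/2\big).
\]
Marking the invariants of $K$ with a hat, those of $\Phi(K)$ are therefore
\be\label{eq:FMnum}
\rho=\hat d,\qquad d=-\hat\rho,\qquad k=\hat w-\iota\rho/2,\qquad w=-\hat k-\iota d/2 .
\ee

The next proof runs the Euclidean algorithm on the fiber slope, as in Atiyah's classification of bundles on an elliptic curve \cite{At}.

\begin{prop}\label{bog}
Let $F$ be generically semistable, and let $r\geq1$ be the denominator of $\lambda=\lambda(F)$ in lowest terms. Then
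\[
n(F)+\lambda k(F)\ \geq\ \frac{\iota\rho(F)}{2}\Big(1-\frac1{r^2}\Big).
\]
\end{prop}

{\it Proof.} The equivalent inequality $\lambda k-w\geq-\iota\rho/2r^2$ will be proved by induction on $r$. By \eqref{eq:twists}, twisting by $\Theta$ raises $\lambda$ by one and preserves both sides. So assume $-1<\lambda\leq0$. By Lemma \ref{WIT}$(iii)$, $F=\Phi(K)$ for a sheaf $K\in\CC(\hX)$. Equations \eqref{eq:FMnum} give
\be\label{eq:step}
\lambda k-w=\hat k+\lambda\hat w .
\ee

If $r=1$, then $\lambda=0$ and $\hat\rho=0$, so $\ch_2(K)$ is an effective curve class. As $\Theta'+\iota\eta/2$ is nef, $\hat k\geq-\iota\hat d/2=-\iota\rho/2$, as required.

Now let $\lambda=-r'/r$ with $0<r'<r$. Then $\hat\rho=\rho r'/r$, and $K$ has fiber slope $\hat\lambda=r/r'$. Let $G\subset K$. Since $\Phi^0(G)\subset F$, one has $d_\lambda(\Phi^0(G))\leq0$. The sheaf $\Phi^1(G)$ is $WIT_0$ and $\lambda<0$, so Lemma \ref{WIT}$(ii)$ gives $d_\lambda(\Phi^1(G))\geq d(\Phi^1(G))\geq0$. By \eqref{eq:FMnum},
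\[
|\lambda|\,d_{\hat\lambda}(G)=d_\lambda(\Phi(G))\leq0 .
\]
Hence the maximal subsheaf $T\subset K$ of dimension at most one is a fiber sheaf, and $K/T$ is generically semistable of fiber slope $\hat\lambda$.

By purity of $F$ one has $\Phi^0(T)=0$. Thus $w(T)=k(\Phi(T))=-k(\Phi^1(T))\leq0$, while $k(T)\geq0$. So $\hat\lambda k(T)-w(T)\geq0$. Adding the induction hypothesis for $K/T$ yields
\[
\hat\lambda\hat k-\hat w\geq-\iota\hat\rho/2r'^2 .
\]
Multiplying by $r'/r$ and using \eqref{eq:step} completes the induction. \hfill$\Box$

\medskip
Put $z=s/t-1>0$ and $h=\iota(z+1/2)$. After rescaling, $\omega=\Theta'+h\eta$, and
\[
P_\omega=h\rho\,x^2+(k+hd)\,x+\iota\rho-n .
\]
Slope stability is thus governed by $\mu=(k+hd)/\rho$. By Grothendieck's lemma \cite[Lemma 1.7.9]{HL}, the saturated subsheaves of a fixed pure sheaf with $\mu$ bounded below form a bounded family. This remains true for irrational $z$, because $\mu$ is an affine function of $z$. In particular, Harder-Narasimhan and Jordan-H\"older filtrations exist for all $z>0$.

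For a two dimensional sheaf $F\in\CC(X)$ and a positive integer $a$, define
\[
q(F)=n(F)+d(F)\mu(F),\qquad \psi(a)=\iota\Big(\frac a2+\frac za\Big).
\]

\begin{lemm}\label{cost}
If $G$ is generically semistable, then $q(G)\geq0$. If in addition $d(G)\neq0$, then $q(G)\geq\psi(\rho(G))$.
\end{lemm}

{\it Proof.} By Proposition \ref{bog},
\[
q(G)=n+\lambda k+h\rho\lambda^2\geq\frac{\iota\rho}{2}\Big(1-\frac1{r^2}+\lambda^2\Big)+\iota z\rho\lambda^2 .
\]
This is nonnegative. If $\lambda\neq0$, then $|\lambda|\geq1/r\geq1/\rho$, which gives the second claim. \hfill$\Box$

\begin{lemm}\label{superadd}
Let $E\in\CC(X)$ have a filtration whose factors $F_1,\dots,F_m$ have pure dimension two. Suppose that either
\begin{itemize}
\item[$(a)$] $E$ is slope semistable and $\lambda(F_1)\geq\dots\geq\lambda(F_m)$, or
\item[$(b)$] $E$ is generically semistable and $\mu(F_1)\geq\dots\geq\mu(F_m)$.
\end{itemize}
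Then $\sum_iq(F_i)\leq q(E)$.
\end{lemm}

{\it Proof.} The functions $n$, $\rho$, $\rho\lambda$ and $\rho\mu$ are additive. Hence
\[
\sum_iq(F_i)-q(E)=\sum_i\rho_i(\lambda_i-\lambda)(\mu_i-\mu).
\]
In case $(a)$, apply \eqref{eq:abel} with $l_i=\lambda_i-\lambda$ and $x_i=\rho_i(\mu_i-\mu)$. In case $(b)$, exchange the roles of $\lambda$ and $\mu$. \hfill$\Box$

\begin{rema}
Applying case $(a)$ and Proposition \ref{bog} to the generic Harder-Narasimhan filtration gives
\[
n(E)+\lambda(E)k(E)\geq h\sum_i\rho_i(\lambda_i-\lambda)^2\geq0
\]
for every slope semistable $E\in\CC(X)$ and all $s>t>0$. This extends the inequality of \cite[Lemma 4.4]{Dia} from reduced $K3$ fibers to arbitrary vertical supports.
\end{rema}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

Let $\rho=\eta\cdot C$ and $g(a,b)=ab\big(\frac{n}{\iota(a+b)}-\frac12\big)$. Note that
\be\label{eq:psi}
\psi(a)+\psi(b)-n=\iota\Big(\frac1a+\frac1b\Big)\big(z-g(a,b)\big).
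\ee
Assume $z>\tau(C,n)$, and let $E$ have invariants $\gamma$. Then $d(E)=0$ and $q(E)=n$.

Suppose that $E$ has a filtration with generically semistable factors $G_i$ such that $\sum q(G_i)\leq n$. Then all $d(G_i)$ vanish. Otherwise at least two of them are nonzero, since their sum is zero. Let $a,b$ be the values of $\rho$ on two such factors, so that $a+b\leq\rho$. Lemma \ref{cost} gives $\psi(a)+\psi(b)\leq n$. By \eqref{eq:psi}, $z\leq g(a,b)\leq\tau(C,n)$, which is a contradiction.

If $E$ is $\omega$-semistable, this observation applies to its generic Harder-Narasimhan filtration, by Lemma \ref{superadd}$(a)$. Hence $E$ is generically semistable, and so weakly $\omega$-semistable.

Conversely, let $E$ be weakly $\omega$-semistable. The factors of its Gieseker Harder-Narasimhan filtration are slope semistable, with nonincreasing slopes. Refine each factor by its generic Harder-Narasimhan filtration. By Lemma \ref{superadd}$(b)$ and then $(a)$, the observation applies to the refined filtration. Hence the maximal destabilizing subsheaf $F\subset E$ has $d(F)=0$. Then $\theta(F)\leq0$, so $F=E$. This proves \eqref{eq:key} in the range \eqref{eq:range}.

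For $d(F)=0$, formula \eqref{eq:theta} becomes
\be\label{eq:thetaW}
\rho\,\theta(F)=\big(\rho\,k(F)-k\,\rho(F)\big)\,x+n\,\rho(F)-\rho\,n(F).
\ee
This does not depend on $z$, which proves $(i)$. By \eqref{eq:twists}, it is also unchanged when $E$ and $F$ are both twisted by $\eta$. This justifies the remark following the theorem.

For $(ii)$, by Lemmas \ref{forward} and \ref{backward} and (F4), it suffices to show that $\theta$-semistability coincides with $\hat\omega$-semistability. The computation is that of \cite[Sect.~3.2]{Dia}. Let $G$ be a subsheaf of a sheaf with invariants $\hat\gamma$. Let $(C',n',\chi')$ be its invariants, and put $\rho'=\eta\cdot C'$. Since $\eta$ and $\Theta+\iota\eta$ are nef, $0\leq\rho'\leq\rho$ and $0\leq n'\leq n$. By \eqref{eq:gamma} and \eqref{eq:thetaW},
\[
\rho\,\theta(\Phi(G))=\delta_1x+\delta_2,\qquad \delta_1=\rho\chi'-\chi\rho'\in\IZ,\qquad \delta_2=n\rho'-\rho n',
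\]
and $|\delta_2|\leq n\rho$. With $y=\iota(\hat s-1)$ one has $\hat\omega\cdot\ch_2(G)=n'+y\rho'$. Thus $\hat\omega$-semistability requires
\[
\chi'(n+y\rho)-\chi(n'+y\rho')=(y+n/\rho)\,\delta_1+\chi\delta_2/\rho
\]
to be nonpositive for all $G$. If $\chi>0$ and $y>n\chi$, this number has the same sign as the polynomial $\delta_1x+\delta_2$. \hfill$\Box$

\subsection{Proof of Proposition \ref{sharp}}

The hypothesis is $n>\iota\rho$. Write $\tau=\tau(C,n)$, which is then positive.

\medskip
{\it Step 1: the maximizing pairs.} Suppose $a\leq b$ and $a+b<\rho$, and take $z=g(a,b)$. Since $n>\iota(a+b+1)$,
\[
z>\frac a2\Big(b+\frac{2b}{a+b}\Big)\geq\frac{a(a+1)}2 .
\]
Hence $\psi(a+1)<\psi(a)$, and \eqref{eq:psi} gives $g(a+1,b)>g(a,b)$. So every pair attaining the maximum in \eqref{eq:tau} satisfies $a+b=\rho$. This proves the formula for $\tau$. Fix such a pair $(a,b)$. In Steps 2 and 3, take $z=\tau$.

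\medskip
{\it Step 2: two stable sheaves.} Friedman, Morgan and Witten \cite{FMW} construct vector bundles $\CW_a$ on $X$ which are stable of rank $a$ and degree one on every fiber. The bundle $\CW_a$ has a filtration with factors $\CO_X(\Theta)$ and $\CO_X(m\iota\eta)$, $1\leq m\leq a-1$; see also \cite[Sect.~1.3]{FM}. On the integral Gorenstein surface $S=p^{-1}(\Gamma)$ put
\[
F_+=\CW_a\big((\iota-n)\eta\big)|_S,\qquad F_-=\CW_b^\vee|_S .
\]
Both are generically semistable, being stable on the fibers. Since $\Gamma^2=\iota-2$, the sheaf $\CO_S(i\Theta+j\eta)$ has
\be\label{eq:linebundles}
\rho=1,\qquad d=i,\qquad k=j+1-\iota(i+1)/2,\qquad n=-ik .
\ee
Summing over the factors, the invariants $(\rho,d,k,n)$ of $F_+$ and $F_-$ are
\[
\Big(a,\ 1,\ a(1-n)+\frac{\iota(a^2-1)}2,\ n-1\Big),\qquad
\Big(b,\ -1,\ b-\frac{\iota(b^2-1)}2,\ 1\Big).
\]
It follows that $q(F_+)=\psi(a)$ and $q(F_-)=\psi(b)$. Then \eqref{eq:psi} gives
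\[
\mu(F_+)-\mu(F_-)=q(F_+)+q(F_-)-n=0 .
\]

Suppose that $F_+$ is not slope stable. Then it has a filtration of length at least two whose factors are slope semistable with nonincreasing slopes. Refine it by generic Harder-Narasimhan filtrations. Some factor $G$ has $d(G)\neq0$, and $a'=\rho(G)<a$. Lemmas \ref{cost} and \ref{superadd} give $\psi(a')\leq q(F_+)=\psi(a)$. By \eqref{eq:psi}, $g(a',b)\geq\tau$, which contradicts Step 1. So $F_+$ is slope stable, and the same argument applies to $F_-$.

\medskip
{\it Step 3: a nonsplit extension.} Using \eqref{eq:linebundles} and $\chi=\iota\rho-n$ on the $ab$ line bundle factors of $F_-^\vee\otimes F_+$, one finds
\[
\chi(S,F_-^\vee\otimes F_+)=\rho(1-n)+\iota\rho(\rho-1)/2-\iota<0 .
\]
Hence there is a nonsplit extension of vector bundles on $S$,
\[
0\to F_+\to E\to F_-\to0 .
\]
The sheaf $E$ is slope semistable. It has degree zero on the fibers of $S$, so it is vertical, with invariants $(C,k,n)$ for some $k$.

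Let $G\subset E$ be a nonzero proper saturated subsheaf with $\mu(G)=\mu(E)$. If $G\cap F_+=0$, stability of $F_-$ shows that $G\to F_-$ is an isomorphism outside finitely many points. The extension then splits outside these points. Since $S$ is Cohen-Macaulay, the splitting extends to $S$, which is a contradiction. Thus $G\cap F_+\neq0$, and stability of $F_+$ and $F_-$ forces $G=F_+$.

\medskip
{\it Step 4: varying $z$.} For a nonzero proper saturated $G\subset E$, the difference $\mu(G)-\mu(E)$ is an affine function of $z$. For $G=F_+$ it is strictly increasing and vanishes at $\tau$. For all other $G$ it is negative at $\tau$. Fix $0<z_1<\tau$. By Grothendieck's lemma, only finitely many of these functions are nonnegative at $z_1$. Hence $E$ is slope stable for all $z<\tau$ sufficiently close to $\tau$.

On the other hand, $F_+$ destabilizes $E$ for $z>\tau$, so $E$ is not adiabatically semistable. Since $d(F_+)>0$, (F1) and Lemma \ref{WIT}$(i)$ show that $E$ is not $WIT_1$. So it is not of the form $\Phi(\hF)$ for any sheaf $\hF$. Finally, twisting $E$ by a large multiple of $\eta$ preserves these properties and the invariants $C,n$, and makes $\chi=k-K_B\cdot C/2$ positive. \hfill$\Box$

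\end{document}
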